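\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[Sharp Lelong number estimates for pushforwards]{Sharp Lelong Number Estimates for Pushforwards of Monge-Amp\`ere Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

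\begin{abstract}
We determine the optimal lower bound for the Lelong number of the pushforward of a Monge-Amp\`ere power by a proper K\"ahler submersion, in terms of the Lelong numbers of the given current along a fibre. The bound is an integral of volumes on that fibre. It holds for nef classes, and for every K\"ahler class it is attained on the trivial family. The same is true for wedge products of such pushforwards. This replaces the truncated estimates of X.~Wu and M.~Sera. For mixed products, we prove an explicit estimate in terms of Seshadri constants which is attained on projective bundles, and we show that the trivial family is no longer extremal. As an application, we obtain optimal estimates for the Lelong numbers of Segre currents.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $u_1,\dots,u_N$ be plurisubharmonic (psh) functions whose unbounded loci are small enough for their Monge-Amp\`ere (MA) product to exist in the sense of Bedford, Taylor and Demailly. Its Lelong numbers satisfy the sharp inequality
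\begin{equation}\label{eq:classical}
\nu(dd^cu_1\wedge\dots\wedge dd^cu_N,x)\geq\nu(u_1,x)\cdots\nu(u_N,x),
\end{equation}
see \cite[Cor.~III.7.9]{De12}. Here $d^c$ is normalized by $dd^c\log|z|=\delta_0$ on $\CC$. Our aim is to find the sharp counterpart of \eqref{eq:classical} for products which exist only after integration along fibres.

\medskip

Throughout, $\pi\colon X\to Y$ is a proper holomorphic submersion with connected fibres of dimension $m\geq1$. We fix $y\in Y$ and assume that $F:=\pi^{-1}(y)$ has a K\"ahler neighbourhood. Let $1\leq k\leq\dim Y$ and $N:=m+k$. For a closed positive $(1,1)$-current $\theta$ on $X$, let $L(\theta)$ be the unbounded locus of its local potentials. We call $\theta$ \emph{$k$-admissible} if $\pi(L(\theta))$ lies in an analytic set of codimension at least $k$. The \emph{class of $\theta$ on $F$} is the restriction of its Bott-Chern class to $F$.

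For $k$-admissible $\theta_1,\dots,\theta_N$, there is a natural closed $(k,k)$-current $\pi_*([\theta_1]\wedge\dots\wedge[\theta_N])$ on $Y$, although the product need not exist on $X$; see \cite{LRRS18,Se22} and Theorem~\ref{thm:def}. The Segre currents of singular metrics on vector bundles are the motivating examples. Building on the estimates of Wu \cite{Wu22} for Segre currents, Sera \cite[Thm~1.1]{Se22} proved the following. If the classes of the $\theta_i$ are K\"ahler near $F$, then there are constants $\delta_i>0$ depending on these classes such that
\begin{equation}\label{eq:Sera}
\nu\big(\pi_*([\theta_1]\wedge\dots\wedge[\theta_N]),y\big)\geq\prod_{i=1}^N\min\{\nu(\theta_i,x),\delta_i\}\qquad\text{for all }x\in F.
\end{equation}
He proved an analogous estimate for wedge products of pushforwards of powers. The right-hand side of \eqref{eq:Sera} stays bounded when the Lelong numbers grow, and it takes only one point of $F$ into account. Related estimates for the global loss of mass of non-pluripolar products on a compact K\"ahler manifold can be found in \cite{Vu21,SV24}.

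\medskip

For a nef class $\alpha\in H^{1,1}(F,\RR)$ and a bounded function $\lambda\colon F\to\RR$, set
\[
\vol(\alpha,\lambda):=\sup\Big\{\int_F\langle R^m\rangle : R\in\alpha\text{ closed positive},\ \nu(R,z)\geq\lambda(z)\text{ for all }z\in F\Big\},
\]
where $\langle\,\cdot\,\rangle$ is the non-pluripolar product and $\sup\emptyset:=0$. This number is at most $\alpha^m$, with equality if $\lambda\leq0$. For $\lambda\geq0$, we define
\[
B_k(\alpha,\lambda):=\binom{m+k}{k}\int_0^\infty\big(\alpha^m-\vol(\alpha,\lambda-\sigma)\big)\,k\sigma^{k-1}\,d\sigma .
\]
Our first main result says that this is the optimal bound for powers.

\begin{thm}\label{thm:powers}
\textup{(i)} Let $\theta$ be $k$-admissible with nef class $\alpha$ on $F$, and let $0\leq\lambda\leq\nu(\theta,\cdot)$ on $F$. Then
\[
\nu\big(\pi_*[\theta]^{m+k},y\big)\geq B_k(\alpha,\lambda).
\]

\noindent\textup{(ii)} For $i=1,\dots,t$, let $\pi_i\colon X_i\to Y$, $m_i$, $\theta_i$, $\alpha_i$, $\lambda_i$ be as in \textup{(i)}, and let $k=k_1+\dots+k_t$ with $k_i\geq1$. Then
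\[
\nu\big(\pi_{1,*}[\theta_1]^{m_1+k_1}\wedge\dots\wedge\pi_{t,*}[\theta_t]^{m_t+k_t},y\big)\geq\prod_{i=1}^tB_{k_i}(\alpha_i,\lambda_i).
\]

\noindent\textup{(iii)} Let $F$ be any connected compact K\"ahler manifold, $\alpha$ a K\"ahler class, $\lambda\geq0$ bounded, and $d\geq1$. There is a $d$-admissible current $\theta$ on $\CC^d\times F$ with class $\alpha$ on $F$ and $\lambda\leq\nu(\theta,(0,\cdot))\leq\sup\lambda$ which gives equality in \textup{(i)} at $y=0$ for all $k\leq d$. Equality holds in \textup{(ii)} if all $\theta_i$ are chosen in this way.
\end{thm}

\begin{rem}\label{rk:onepoint}
(a) Let $\rho$ be the blow-up of $F$ at $x$, with exceptional divisor $D$. If $\lambda$ equals $\nu$ at $x$ and vanishes elsewhere, then
\[
B_k(\alpha,\lambda)=\binom{N}{k}\int_0^\nu k(\nu-s)^{k-1}\big(\alpha^m-\vol(\rho^*\alpha-s\{D\})\big)\,ds ,
\]
where $\vol$ is the volume of a class \cite{Bo02,BEGZ10}. If $\alpha^m>0$, this grows like $\binom Nk\alpha^m\nu^k$. For $k=1$ and large $\nu$, it equals $N\alpha^m(\nu-\beta_x)$, where $\beta_x$ is the asymptotic volume constant studied in \cite{MR15}.

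(b) Let $\eps=\eps(\alpha,x):=\sup\{s\geq0:\rho^*\alpha-s\{D\}\text{ is nef}\}$ be the Seshadri constant. The last factor of the integrand in (a) is non-decreasing and equals $s^m$ for $s\leq\eps$. By Taylor's formula,
\begin{equation}\label{eq:Taylor}
B_k(\alpha,\lambda)=\nu^{N}\ \text{ if }\nu\leq\eps,\qquad B_k(\alpha,\lambda)\geq\sum_{j=0}^k\binom Nj\eps^{N-j}(\nu-\eps)^j\ \text{ if }\nu\geq\eps .
\end{equation}
For $F=\PP^m$, the last inequality is an equality.

(c) If $\alpha$ is nef and big, then $B_k(\alpha,\lambda)>0$ whenever $\lambda\not\equiv0$, even if the Seshadri constants vanish on the support of $\lambda$. Indeed, currents of full mass in $\alpha$ have no Lelong numbers \cite[Thm~1.1]{DDL18a}, so the integrand in (a) is positive.
\end{rem}

The second main result treats mixed products.

\begin{thm}\label{thm:mixed}
Let $\theta_1,\dots,\theta_N$ be $k$-admissible with nef classes $\alpha_i$ on $F$. For $x\in F$, set $\nu_i:=\nu(\theta_i,x)$ and $\mu_i:=\min\{\nu_i,\eps(\alpha_i,x)\}$. Then
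\begin{equation}\label{eq:mixed}
\nu\big(\pi_*([\theta_1]\wedge\dots\wedge[\theta_N]),y\big)\geq\sum_{\substack{I\subset\{1,\dots,N\}\\|I|\leq k}}\ \prod_{i\in I}(\nu_i-\mu_i)\prod_{i\notin I}\mu_i .
\end{equation}
For any prescribed values $0<\mu_i\leq\nu_i$, equality is attained on $\CC^k\times\PP^m$.
\end{thm}

The term $I=\emptyset$ alone gives \eqref{eq:Sera} with $\delta_i=\eps(\alpha_i,x)$. If at most $k$ of the $\nu_i$ exceed the Seshadri constants, then the sum equals $\nu_1\cdots\nu_N$, and we get \eqref{eq:classical} without any truncation.

One would like to drop the nefness, and to extend to mixed products the principle behind Theorem~\ref{thm:powers}, namely that the trivial family is the worst case. Both are impossible.

\begin{thm}\label{thm:counter}
There is a family $\pi\colon X\to\CC$ with central fibre the Hirzebruch surface $F=\mathbb F_2$ which has the following properties \textup{(}here $k=1$ and $N=3$\textup{)}.

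\noindent\textup{(i)} There is a $1$-admissible current $\theta$ on $X$ with $\pi_*[\theta]^3=-\delta_0$.

\noindent\textup{(ii)} There are a K\"ahler class $\alpha$ on $F$, a point $x\in F$, and $1$-admissible currents $\theta_1,\theta_2,\theta_3$ on $X$ with class $\alpha$ on $F$ and $\nu_i:=\nu(\theta_i,x)>0$, for which the left-hand side of \eqref{eq:mixed} is less than $4/3$. On the trivial family with fibre $F$, it is at least $4/3$ for all $1$-admissible currents with class $\alpha$ on $F$ and Lelong numbers at least $\nu_1,\nu_2,\nu_3$ at $(0,x)$.
\end{thm}

Thus \eqref{eq:mixed} is the best bound in terms of the numbers $\nu_i$ and $\mu_i$, but we do not obtain a formula for the best mixed bound on an individual fibre.

\medskip

Let us sketch the proof of Theorem~\ref{thm:powers}. Slicing reduces it to $\dim Y=k$, where the Lelong number is a point mass. We replace the potential of $\theta$ by an envelope below an obstacle which is concentrated near $F$. The point mass then dominates the volume of the set where the envelope does not touch the obstacle. When the obstacle shrinks, the family degenerates to $\CC^k\times F$, and this volume is lower semicontinuous. On $\CC^k\times F$, it is estimated by a partial Legendre transform.

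The tools come from \cite{Ki78,RWN14,DDL18b,DT21}. Witt Nystr\"om \cite{WN21} combined envelopes, Legendre transforms and the deformation to the normal bundle to study restricted volumes, and integrals as in Remark~\ref{rk:onepoint}\,(a) with $k=1$ occur in his work. The degeneration step is modelled on the semicontinuity of volumes in families \cite[Prop.~4.17]{Bo02}. Theorem~\ref{thm:mixed} uses currents with an isolated pole, as in \cite{Wu22,Se22}, together with a new estimate on the exceptional divisor over $x$.

\medskip

Now let $E\to Y$ be a holomorphic vector bundle of rank $r\geq2$, and let $\pi\colon\PP(E)\to Y$ be its bundle of hyperplanes. The Segre currents of a semipositive singular metric $e^{-\ph}$ on $\cO_{\PP(E)}(1)$ are $s_k(E,\ph):=(-1)^k\pi_*[dd^c\ph]^{k+r-1}$. Set
\[
b_k(\nu):=\nu^{k+r-1}\ \text{ for }0\leq\nu\leq1,\qquad b_k(\nu):=\sum_{j=0}^k\binom{k+r-1}{j}(\nu-1)^j\ \text{ for }\nu\geq1 .
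\]

\begin{cor}\label{cr:Segre}
If $dd^c\ph$ is $k$-admissible and $k=k_1+\dots+k_t$, then for all $\xi\in\PP(E)$,
\[
(-1)^k\,\nu\big(s_{k_1}(E,\ph)\wedge\dots\wedge s_{k_t}(E,\ph),\pi(\xi)\big)\geq\prod_{i=1}^tb_{k_i}\big(\nu(\ph,\xi)\big).
\]
For every value of $\nu(\ph,\xi)$, equality is attained on the trivial bundle.
\end{cor}

In \cite[Cor.~1.5]{Se22}, this is proved with $\min\{\nu(\ph,\xi),1\}$ in place of $\nu(\ph,\xi)$. We also get a quantitative form of the nefness criteria of \cite{Wu22} and \cite[Thm~1.7]{Se22}, which treat the case $k_1=\dots=k_t=1$. Let $\nu(E,\xi)$ denote the minimal multiplicity of $c_1(\cO_{\PP(E)}(1))$ at $\xi$ in the sense of \cite{Bo04}.

\begin{cor}\label{cr:nef}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $\cO_{\PP(E)}(1)$ be pseudoeffective. Assume that $\pi(\{\nu(E,\cdot)>0\})$ lies in a countable union of analytic sets of codimension at least $k=k_1+\dots+k_t\leq n$. Then the class $(-1)^ks_{k_1}(E)\cdots s_{k_t}(E)$ contains a closed positive current $S$ with $\nu(S,\pi(\xi))\geq\prod_ib_{k_i}(\nu(E,\xi))$ for all $\xi$. In particular, $E$ is nef if $s_{k_1}(E)\cdots s_{k_t}(E)\cdot\{\omega\}^{n-k}=0$.
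\end{cor}

The article is organized as follows. Section~\ref{sc:prelim} collects facts from pluripotential theory. In Section~\ref{sc:push}, we prove comparison, slicing and product inequalities for pushforwards. Sections~\ref{sc:env} and~\ref{sc:mixed} contain the key estimates for powers and for mixed products. The three theorems are proved in Section~\ref{sc:proofs}, and the corollaries in Section~\ref{sc:Segre}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Closed positive currents}
We call a product $dd^cu_1\wedge\dots\wedge dd^cu_p$ of psh functions \emph{classical} if, for each $j$, any $j$ of the unbounded loci intersect inside an analytic set of codimension at least $j$. Classical products are well-defined, symmetric, and continuous along decreasing sequences \cite[\S III.4]{De12}. If all $u_i$ are locally bounded, the product does not charge proper analytic subsets. Lelong numbers are upper semicontinuous under weak convergence of closed positive currents \cite[Prop.~III.5.12]{De12}. They extend linearly to differences of such currents.

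If $u\leq C$ is psh on the unit ball and $\nu(u,0)\geq\lambda\geq0$, then
\begin{equation}\label{eq:Schwarz}
u(z)\leq C+\lambda\log\|z\|.
\end{equation}
Hence lower bounds for Lelong numbers are preserved under $L^1_{\mathrm{loc}}$-limits, and under regularized suprema of families which are locally uniformly bounded above. We write $\omega_u:=\omega+dd^cu$.

\begin{lma}\label{lm:contact}
Let $u\leq h$ be $\omega$-psh functions on an $n$-dimensional manifold, with $u$ locally bounded and $h$ smooth. Then $\one_{\{u=h\}}\omega_u^n\leq\one_{\{u=h\}}\omega_h^n$.
\end{lma}
\begin{proof}
By plurifine locality \cite{BT87}, $\omega_{\max\{u,h-\epsilon\}}^n\geq\one_{\{u>h-\epsilon\}}\omega_u^n\geq\one_{\{u=h\}}\omega_u^n$. The left-hand side tends to $\omega_h^n$ as $\epsilon\to0$.
\end{proof}

From now on, $\omega_F$ denotes a K\"ahler form on $F$, and also its pullback to products with $F$.

\begin{lma}\label{lm:Legendre}
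Let $T\in\RR\cup\{\infty\}$, and let $v$ be $\omega_F$-psh on $\{w\in\CC^k:\|w\|<e^T\}\times F$ and locally bounded outside $\{0\}\times F$. For $t<T$ and $\sigma\geq0$, set
\[
U(t,z):=\max_{\|w\|\leq e^t}v(w,z),\qquad\hat v_\sigma(z):=\inf_{t<T}\big(U(t,z)-\sigma t\big).
\]
Then $U$ is convex and non-decreasing in $t$. Either $\hat v_\sigma\equiv-\infty$, or $\hat v_\sigma$ is $\omega_F$-psh with $\nu(\hat v_\sigma,z)\geq\nu(v,(0,z))-\sigma$ for all $z\in F$.
\end{lma}
\begin{proof}
The function $U(\operatorname{Re}\tau,z)=\max_{\|a\|\leq1}v(e^\tau a,z)$ is upper semicontinuous, hence $\omega_F$-psh in $(\tau,z)$. This gives the convexity. By Kiselman's minimum principle \cite{Ki78}, $\hat v_\sigma$ is $\omega_F$-psh or identically $-\infty$. Take coordinates $\zeta$ centred at $z$, and let $\nu:=\nu(v,(0,z))$. By \eqref{eq:Schwarz}, $v\leq\nu\log\|(w,\zeta)\|+C$ near $(0,z)$. The choice $t=\log\|\zeta\|$ gives $\hat v_\sigma(\zeta)\leq(\nu-\sigma)\log\|\zeta\|+C'$.
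\end{proof}

\subsection{Non-pluripolar products and volumes}
We use the following results on the multilinear non-pluripolar product of \cite{BEGZ10}.

\begin{thm}\label{thm:np}
Let $(Z,\omega)$ be a compact K\"ahler manifold of dimension $n$.

\noindent\textup{(a)} \textup{(\cite{WN19}, \cite[Thm~1.1]{DDL18b})} The mass $\int_Z\langle R_1\wedge\dots\wedge R_n\rangle$ does not decrease if each closed positive $(1,1)$-current $R_i$ is replaced by a less singular one in the same class.

\noindent\textup{(b)} \textup{(\cite{DT21})} If $v\leq0$ is $\omega$-psh, then $\one_{\{v=0\}}\langle\omega_v^n\rangle=\one_{\{v=0\}}\omega^n$.

\noindent\textup{(c)} \textup{(\cite[Thm~3.8]{DDL18b})} If moreover $v\geq u$ for all $\omega$-psh $u\leq0$ with $u\leq v+O(1)$, then $\langle\omega_v^n\rangle$ is carried by $\{v=0\}$.
\end{thm}

\begin{lma}\label{lm:vol}
Let $\alpha=\{\omega_F\}$, let $\lambda\colon F\to\RR$ be bounded, and let $\mathcal V$ be the set of $\omega_F$-psh functions $v\leq0$ with $\nu(v,\cdot)\geq\lambda$. If $\mathcal V\neq\emptyset$, then $\vol(\alpha,\lambda)=\max_{v\in\mathcal V}\int_{\{v=0\}}\omega_F^m$.
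\end{lma}
\begin{proof}
By Theorem~\ref{thm:np}\,(b), each of these integrals is at most $\vol(\alpha,\lambda)$. By \eqref{eq:Schwarz}, $\mathcal V$ has a largest element $v$. The mass of $v$ equals $\vol(\alpha,\lambda)$ by (a), and it equals $\int_{\{v=0\}}\omega_F^m$ by (b) and (c).
\end{proof}

\begin{lma}\label{lm:nef}
If $\alpha$ is nef and $\gamma$ is K\"ahler, then $\liminf_{\epsilon\searrow0}B_k(\alpha+\epsilon\gamma,\lambda)\geq B_k(\alpha,\lambda)$.
\end{lma}
\begin{proof}
If $\alpha^m=0$, the right-hand side vanishes. Otherwise $\alpha$ is big \cite{DP04}, so $c\alpha-\gamma$ contains a closed positive current $R_0$ for some $c>0$. Let $R\in\alpha+\epsilon\gamma$ be positive with $\nu(R,\cdot)\geq\lambda-\sigma$. Then $(R+\epsilon R_0)/(1+c\epsilon)$ lies in $\alpha$, and its Lelong numbers are at least $\lambda-\sigma-c\epsilon\sup\lambda$. Therefore,
\[
\vol(\alpha+\epsilon\gamma,\lambda-\sigma)\leq(1+c\epsilon)^m\vol(\alpha,\lambda-\sigma-c\epsilon\sup\lambda).
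\]
The monotone function $\sigma\mapsto\vol(\alpha,\lambda-\sigma)$ is continuous almost everywhere, and Fatou's lemma gives the claim.
\end{proof}

\section{Pushforwards of MA products}\label{sc:push}
\noindent
We first recall the construction of the pushforwards.

\begin{thm}[{\cite[Prop.~3.1, Thm~3.5]{Se22}}, following {\cite[Sec.~4]{LRRS18}}]\label{thm:def}
Let $X$ be K\"ahler, and let $A\subset Y$ be analytic of codimension at least $k$. For $i=1,\dots,N$, let $\theta_i=\beta_i+dd^c\ph_i$, where $\beta_i$ is a smooth closed real form and $\ph_i$ is quasipsh and locally bounded outside $\pi^{-1}(A)$. There is a closed $(k,k)$-current
\[
S(\theta_1,\dots,\theta_N)=\pi_*([\theta_1]\wedge\dots\wedge[\theta_N])
\]
on $Y$, locally a difference of closed positive currents, with the following properties. It is the pushforward of the Bedford-Taylor product if the $\ph_i$ are locally bounded. It is weakly continuous along decreasing sequences $\ph_i^j\searrow\ph_i$ for which $dd^c\ph_i^j$ is bounded below by a fixed smooth form.
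\end{thm}

Using the sequences $\max\{\ph_i,-j\}$, one sees that $S$ is symmetric and multilinear, and that it is the pushforward of the classical product whenever the latter exists. One also sees that $S\geq0$ if all $\beta_i$ and $\theta_i$ are positive. A wedge product of pushforwards by $\pi_1,\dots,\pi_t$ is obtained by applying Theorem~\ref{thm:def} to the pulled back currents on $X_1\times_Y\dots\times_YX_t$; see \cite[Cor.~3.6]{Se22} and its proof.

\begin{set}\label{set}
$Y$ is a ball of radius at most $1$ centred at $y=0\in\CC^d$, and $X$ is K\"ahler. We write $\ell:=\log\|\cdot\|$ on $Y$ and omit $\pi^*$ from the notation. The currents $\theta_i=\omega_i+dd^c\ph_i$ are positive, the $\omega_i$ are smooth closed semipositive forms, and the $\ph_i$ are locally bounded on $X\setminus F$. We set $S:=S(\theta_1,\dots,\theta_N)$. If $d=k$, then $S$ is a measure, and we write
\[
M(\theta_1,\dots,\theta_N):=S(\{0\})=\nu(S,0).
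\]
\end{set}

We work in this setting until the end of Section~\ref{sc:mixed}. Let $0\leq\chi\leq1$ be a test function on $Y$ which equals $1$ near $0$. A \emph{truncation} of $\theta_i$ is a current $\theta_i'=\omega_i+dd^c\ph_i'\geq0$, where $\ph_i'$ is locally bounded and equals $\ph_i$ near $\pi^{-1}(\supp d\chi)$. An example is $\ph_i'=\max\{\ph_i,-j\}$ for large $j$. Let $\psi$ be psh on $Y$, with $e^\psi$ continuous and vanishing only at $0$. Then
\begin{equation}\label{eq:Stokes}
\int_Y\chi\,S\wedge(dd^c\psi)^{d-k}=\int_X\chi\,\theta_1'\wedge\dots\wedge\theta_N'\wedge(dd^c\psi)^{d-k}.
\end{equation}
Indeed, by Stokes' theorem, the right-hand side does not depend on the truncations, and neither side changes if $\psi$ is replaced by $\max\{\psi,-C\}$ for large $C$. For this continuous function, \eqref{eq:Stokes} follows from Theorem~\ref{thm:def} by letting $j\to\infty$. For $d=k$, we obtain
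\begin{equation}\label{eq:mass}
M(\theta_1,\dots,\theta_N)=\int_X\chi\,\theta_1'\wedge\dots\wedge\theta_N'-\int_{X\setminus F}\chi\,\theta_1\wedge\dots\wedge\theta_N .
\end{equation}

\begin{lma}\label{lm:comp}
Let $d=k$. If $\psi$ is $\omega_1$-psh and $\ph_1\leq\psi+O(1)$ near $F$, then
\[
M(\theta_1,\theta_2,\dots,\theta_N)\geq M(\omega_1+dd^c\psi,\theta_2,\dots,\theta_N).
\]
\end{lma}
\begin{proof}
Fix $\epsilon>0$. The function $\max\{\ph_1+\epsilon\ell,\psi-j\}$ equals $\psi-j$ near $F$, and it decreases to $\ph_1+\epsilon\ell$ as $j\to\infty$. By Theorem~\ref{thm:def}, upper semicontinuity and multilinearity, the right-hand side is at most $M(\theta_1,\theta_2,\dots)+\epsilon M(dd^c\ell,\theta_2,\dots)$. Now let $\epsilon\to0$.
\end{proof}

For a $k$-dimensional linear subspace $\Lambda\subset\CC^d$, let $S_\Lambda$ be the measure formed with the restrictions of the $\theta_i$ to $\pi^{-1}(\Lambda)$.

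\begin{prop}\label{pr:slice}
We have $\nu(S,0)=\inf_\Lambda S_\Lambda(\{0\})$.
\end{prop}
\begin{proof}
Let $q:=d-k>0$. Crofton's formula states that $(dd^c\ell)^q=\int[\Lambda]\,d\Lambda$ for the invariant probability measure on the Grassmannian. It remains valid after multiplication by $\theta_1'\wedge\dots\wedge\theta_N'$. To see this, regularize the potentials locally and use the Chern-Levine-Nirenberg inequalities for dominated convergence. Applying \eqref{eq:Stokes} on $Y$ and on each $\Lambda$, we get
\[
\int\chi\,S\wedge(dd^c\ell)^q=\int\Big(\int\chi\,S_\Lambda\Big)d\Lambda\geq\inf_\Lambda S_\Lambda(\{0\}).
\]
The left-hand side tends to $\nu(S,0)$ as $\supp\chi$ shrinks to $0$.

Conversely, fix $\Lambda$, let $P$ be the orthogonal projection onto $\Lambda^\perp$, and set $\psi_C:=\max\{\log\|P(\cdot)\|,C\ell\}$ for $C\geq1$. Since $\psi_C\leq\ell$, Demailly's comparison theorem \cite[Thm~III.7.1]{De12} and \eqref{eq:Stokes} give
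\[
\nu(S,0)\leq\int_Y\chi\,S\wedge(dd^c\psi_C)^q=\int_X\chi\,\theta_1'\wedge\dots\wedge\theta_N'\wedge(dd^c\psi_C)^q .
\]
As $C\to\infty$, $\psi_C$ decreases to $\log\|P(\cdot)\|$, and $(dd^c\log\|P(\cdot)\|)^q=[\Lambda]$. The limit product is classical, so the right-hand side tends to $\int\chi\,S_\Lambda$. Shrinking $\supp\chi$ gives $\nu(S,0)\leq S_\Lambda(\{0\})$.
\end{proof}

The next proof restricts a tensor product to the diagonal, as is done for density currents in \cite[Cor.~2.6]{Vu21}.

\begin{prop}\label{pr:product}
For $i=1,\dots,t$, let $S_i$ be a $(k_i,k_i)$-current obtained from $\pi_i\colon X_i\to Y$ as in Setting~\ref{set}, where $k_i\geq1$ and $k_1+\dots+k_t\leq d$. Assume that all potentials involved are at least $C\ell$ for some $C>0$. Then $\nu(S_1\wedge\dots\wedge S_t,0)\geq\prod_i\nu(S_i,0)$.
\end{prop}
\begin{proof}
Let $t\geq2$, so that $q_i:=d-k_i\geq1$, and set $q:=\sum q_i$. Consider the family $X_1\times\dots\times X_t\to Y^t$ over a small ball around $0$, with coordinates $w=(w_1,\dots,w_t)$. Pull back each potential $\ph$ and replace it by $\max\{\ph,2C\log\|w\|\}$. We are again in Setting~\ref{set}. Let $R$ be the pushforward of the product of all these currents. It has bidimension $(q,q)$.

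Over the open set $G:=\{w:\|w_i\|>\|w\|^2\text{ for all }i\}$, the potentials have not been changed and are locally bounded. Hence $R=S_1\otimes\dots\otimes S_t$ on $G$. Near $0$, the punctured diagonal lies in $G$, so the restriction of the data to the diagonal defines $S_1\wedge\dots\wedge S_t$. Proposition~\ref{pr:slice}, applied on the diagonal and on $Y^t$, gives $\nu(S_1\wedge\dots\wedge S_t,0)\geq\nu(R,0)$.

Let $\tau_i$ be the trace measure of $S_i$, and let $v_p(r)$ be the volume of a ball $B_r$ of radius $r$ in $\CC^p$. For small $r$, we have $\nu(S_i,0)v_{q_i}(r)\leq\tau_i(B_r)\leq C'r^{2q_i}$. The trace measure of the tensor product is $\tau:=\tau_1\otimes\dots\otimes\tau_t$. Applying Fubini's theorem to one factor at a time, we get $\tau(B_r)\geq v_q(r)\prod_i\nu(S_i,0)$. On the other hand, each $w\in B_r\setminus G$ satisfies $\|w_i\|<r^2$ for some $i$. Thus $\tau(B_r\setminus G)=O(\sum_ir^{2q+2q_i})=o(r^{2q})$. It follows that $\nu(R,0)\geq\prod_i\nu(S_i,0)$.
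\end{proof}

\section{Envelopes along a fibre}\label{sc:env}
\noindent
Let $\lambda\colon F\to[0,\infty)$ be bounded, and fix $0<c<K$ with $\lambda\leq c$. Set
\[
f(t):=\tfrac K2\log(1+e^{2t}),\qquad h(w):=f(\log\|w\|),\qquad\sigma(w):=f'(\log\|w\|).
\]
The derivative $f'$ maps $\RR$ bijectively onto $(0,K)$. The tangent line of $f$ with slope $\sigma$ is $t\mapsto\sigma t-f^*(\sigma)$, where $f^*$ is the Legendre transform. On $\CC^k$, the ball $\{\sigma(w)<\sigma\}$ has mass $\sigma^k$ with respect to $(dd^ch)^k$. Hence, for a K\"ahler class $\alpha$,
\begin{equation}\label{eq:Bint}
B_k(\alpha,\lambda)=\binom Nk\int_{\CC^k}\big(\alpha^m-\vol(\alpha,\lambda-\sigma(w))\big)(dd^ch)^k .
\end{equation}
Define $R$ by $f'(\log R)=c$. Let $g(w):=c\log\|w\|-f^*(c)$ for $\|w\|\leq R$, and $g(w):=h(w)$ otherwise. Then $g$ is psh, $g\leq h$ and $\nu(g,0)=c$.

\begin{prop}\label{pr:lower}
In Setting~\ref{set}, let $d=k$, and let $\theta=\omega+dd^c\ph$ with $\omega$ K\"ahler. If $\nu(\theta,\cdot)\geq\lambda$ on $F$, then $M(\theta,\dots,\theta)\geq B_k(\alpha,\lambda)$, where $\alpha$ is the class of $\omega_F:=\omega|_F$.
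\end{prop}
\begin{proof}
After shrinking and rescaling, $Y$ is the unit ball and $\ph\leq0$.

\smallskip\noindent\emph{Step 1: the envelope.}
For $0<s<1/(2R)$, set $h_s:=h(\pi/s)$ and $g_s:=g(\pi/s)$. Let $u_s$ be the supremum of all $\omega$-psh functions $u\leq h_s$ on $X$ with $\nu(u,\cdot)\geq\lambda$ on $F$. By \eqref{eq:Schwarz}, $u_s$ belongs to this family, and so do $\ph$ and $g_s$. In particular, $g_s\leq u_s\leq h_s$. Thus $u_s$ is locally bounded outside $F$ and equals $h_s$ on $\{\|\pi\|\geq sR\}$.

Modifications away from $F$ do not affect the Lelong numbers on $F$. By balayage on small balls \cite[Prop.~9.1]{BT82}, $\omega_{u_s}^N$ therefore vanishes on the open set $\{u_s<h_s\}\setminus F$. Together with Lemma~\ref{lm:contact}, this gives $\omega_{u_s}^N\leq\one_{\{u_s=h_s\}}\omega_{h_s}^N$ on $X\setminus F$. Choose $\chi=1$ near $\{\|\cdot\|\leq1/2\}$, so that $\omega_{h_s}$ is a truncation of $\omega_{u_s}$. Lemma~\ref{lm:comp} and \eqref{eq:mass} yield
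\begin{equation}\label{eq:step1}
M(\theta,\dots,\theta)\geq M(\omega_{u_s},\dots,\omega_{u_s})\geq\int_{\{u_s<h_s\}}\omega_{h_s}^N\geq\binom Nk\int_{\{u_s<h_s\}}\omega^m\wedge(dd^ch_s)^k .
\end{equation}

\smallskip\noindent\emph{Step 2: degeneration to the trivial family.}
Choose a smooth trivialization $\Phi\colon Y\times F\to X$ over $Y$ with $\Phi(0,\cdot)=\mathrm{id}_F$. For $\|w\|<1/s$, set $\Phi_s(w,z):=\Phi(sw,z)$ and $v_s:=u_s\circ\Phi_s$.

Take holomorphic coordinates $(\pi,\zeta)$ near a point of $F$, and a local potential $\varrho$ of $\omega$. The functions $(w,\zeta)\mapsto(u_s+\varrho)(sw,\zeta)$ are psh. Up to a bounded term, they lie between $g(w)$ and $h(w)$, so they are relatively compact in $L^1_{\mathrm{loc}}$. Their Lelong numbers at $(0,\zeta)$ are at least $\lambda(\zeta)$. Moreover, $v_s$ is the composition of $u_s(sw,\zeta)$ with the diffeomorphism $(w,z)\mapsto(w,\zeta(\Phi(sw,z)))$. This diffeomorphism tends smoothly to the identity as $s\to0$.

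Cover $F$ by finitely many such charts. Along a sequence $s\to0$, we then get $v_s\to v$ in $L^1_{\mathrm{loc}}$ and almost everywhere, where $v$ is $\omega_F$-psh on $\CC^k\times F$ and
\[
g\leq v\leq h,\qquad\nu(v,(0,z))\geq\lambda(z)\quad\text{for all }z\in F.
\]
The forms $\Phi_s^*(\omega^m\wedge(dd^ch_s)^k)=\Phi_s^*\omega^m\wedge(dd^ch)^k$ converge locally uniformly to $\omega_F^m\wedge(dd^ch)^k$. At almost every point of $\{v<h\}$, we eventually have $v_s<h$. By \eqref{eq:step1} and Fatou's lemma,
\begin{equation}\label{eq:step2}
M(\theta,\dots,\theta)\geq\binom Nk\int_{\CC^k}\Big(\alpha^m-\int_{Z_w}\omega_F^m\Big)(dd^ch)^k,\qquad Z_w:=\{z\in F:v(w,z)=h(w)\}.
\end{equation}

\smallskip\noindent\emph{Step 3: the contact sets.}
Fix $w\neq0$ with $Z_w\neq\emptyset$, and set $t_0:=\log\|w\|$ and $\sigma:=\sigma(w)$. Let $U$ and $\hat v_\sigma$ be as in Lemma~\ref{lm:Legendre}, with $T=\infty$. Since $U\leq f$, taking $t=t_0$ shows that $\hat v_\sigma+f^*(\sigma)\leq0$. For $z\in Z_w$, the convex function $U(\cdot,z)$ touches $f$ from below at $t_0$. So its only subgradient at $t_0$ is $\sigma$, and hence $\hat v_\sigma(z)+f^*(\sigma)=0$. By Lemma~\ref{lm:Legendre}, $\hat v_\sigma+f^*(\sigma)$ is $\omega_F$-psh with Lelong numbers at least $\lambda-\sigma$. Lemma~\ref{lm:vol} now gives
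\[
\int_{Z_w}\omega_F^m\leq\vol(\alpha,\lambda-\sigma(w)).
\]
The claim follows from \eqref{eq:step2} and \eqref{eq:Bint}.
\end{proof}

On the trivial family, the envelope is extremal. Consider the K\"ahler form $\Omega:=\omega_F+K\FS$ on $\PP^d\times F$, where $K\FS=dd^ch$ on $\CC^d$. Let $\psi$ be the largest $\Omega$-psh function with $\psi\leq0$ and $\nu(\psi,(0,\cdot))\geq\lambda$, and set $\Theta:=\Omega+dd^c\psi$. The function $\psi$ is invariant under the unitary group $\mathrm U(d)$, and $g-h\leq\psi\leq0$. In particular, $\Theta$ is $d$-admissible. As $c$ can be taken arbitrarily close to $\sup\lambda$, its Lelong numbers along $\{0\}\times F$ are at most $\sup\lambda$.

\begin{prop}\label{pr:upper}
For $1\leq k\leq d$, we have $\nu(\pi_*[\Theta]^{m+k},0)\leq B_k(\alpha,\lambda)$, where $\alpha=\{\omega_F\}$. If $S_1,\dots,S_t$ are pushforwards of this form on $\CC^d$ with degrees $k_1+\dots+k_t\leq d$, then $\nu(S_1\wedge\dots\wedge S_t,0)=\prod_i\nu(S_i,0)$.
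\end{prop}
\begin{proof}
Fix $w_0\neq0$ and $\sigma:=\sigma(w_0)$. Let $v\leq0$ be $\omega_F$-psh on $F$ with $\nu(v,\cdot)\geq\lambda-\sigma$. The function
\[
v(z)+\sigma\log\|w\|-f^*(\sigma)-h(w)
\]
is non-positive, so it extends to an $\Omega$-psh function on $\PP^d\times F$. Its Lelong numbers along $\{0\}\times F$ are at least $\lambda$, so it is at most $\psi$. It vanishes at $(w_0,z)$ whenever $v(z)=0$. By Lemma~\ref{lm:vol},
\[
\int_{\{\psi(w_0,\cdot)=0\}}\omega_F^m\geq\vol(\alpha,\lambda-\sigma(w_0)).
\]
Now restrict to $\PP^k\times F$, where $\PP^k$ is the closure of a $k$-plane $\Lambda$. By \eqref{eq:mass}, Theorem~\ref{thm:np}\,(b) and \eqref{eq:Bint},
\[
S_\Lambda(\{0\})=\int\Omega^N-\int\langle\Theta^N\rangle\leq\int_{\{\psi<0\}}\Omega^N\leq B_k(\alpha,\lambda).
\]
Proposition~\ref{pr:slice} gives the first claim.

For a closed positive $(p,p)$-current $\Sigma$ on $\CC^d$, set
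\[
n(\Sigma,r):=(2r^2)^{p-d}\int_{B_r}\Sigma\wedge(dd^c\|w\|^2)^{d-p}.
\]
This tends to $\nu(\Sigma,0)$ as $r\to0$. Suppose that $\Sigma$ is smooth and $\mathrm U(d)$-invariant, and let $\gamma$ be an invariant primitive. The invariant $(2p-1)$-forms on the sphere $\partial B_r$ are the constant multiples of $d^c\ell\wedge(dd^c\ell)^{p-1}$. By Stokes' theorem, the constant for $\gamma$ is $n(\Sigma,r)$. If $\Sigma'=d\gamma'$ is another such form, then $\gamma\wedge d\gamma'$ is an invariant primitive of $\Sigma\wedge\Sigma'$. Hence $n(\Sigma\wedge\Sigma',r)=n(\Sigma,r)\,n(\Sigma',r)$.

Each envelope $\psi$ is a decreasing limit of smooth $\Omega$-psh functions \cite{BK07}, which we make invariant by averaging. By Theorem~\ref{thm:def}, we get $n(S_1\wedge\dots\wedge S_t,r)=\prod_in(S_i,r)$ for all but countably many $r$. Letting $r\to0$ proves the second claim.
\end{proof}

\section{Lelong numbers of mixed products}\label{sc:mixed}
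\noindent
In this section, $d=k$, so $\dim X=N$. Fix $x\in F$ and coordinates $(w,z)$ centred at $x$ with $w=\pi$. Let $L$ be a smooth function on $X\setminus\{x\}$ which equals $\log\|(w,z)\|$ on a coordinate ball $B$ around $x$. We shrink $Y$ whenever necessary.

\begin{lma}\label{lm:peak}
Let $\omega$ be a K\"ahler form on $X$, let $\alpha=\{\omega|_F\}$, and let $0<\mu<\eps(\alpha,x)$. Then there is a smooth function $\phi$ such that $\mu L+\phi$ is $\omega$-psh near $F$.
\end{lma}
\begin{proof}
Choose $\mu<\mu'<\eps(\alpha,x)$. The class $\rho^*\alpha-\mu'\{D\}$ is K\"ahler. Hence there is a smooth strictly $\omega|_F$-psh function $\eta'$ on $F\setminus\{x\}$ with $\eta'=\mu'\log\|z\|+O(1)$ near $x$. On a coordinate ball, take the regularized maximum of $\eta'$ and $\mu\log\|z\|-C$ for large $C$. This gives a smooth strictly $\omega|_F$-psh function $\eta''$ on $F\setminus\{x\}$ such that $\eta''-\mu L$ is constant near $x$.

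Extend $\eta''-\mu L$ to a smooth function $\phi_0$ on $X$ which is constant near $x$. Then $\omega+dd^c(\mu L+\phi_0)$ is positive near $x$. At the other points of $F$, it is positive definite on $TF=\ker d\pi$. By compactness, $\phi:=\phi_0+C'\|\pi\|^2$ works for large $C'$.
\end{proof}

For a set $I$ of indices, we write $a_I:=\prod_{i\in I}a_i$, and similarly $\mu_I$.

\begin{prop}\label{pr:mixed}
In Setting~\ref{set} with $d=k$, let $\omega_i$ be K\"ahler with class $\alpha_i$ on $F$. Let $0<\mu_i<\eps(\alpha_i,x)$ and $a_i\geq0$ satisfy $\nu(\theta_i,x)\geq\mu_i+a_i$. Then
\[
M(\theta_1,\dots,\theta_N)\geq\sum_{|I|\leq k}a_I\,\mu_{I^c}.
\]
\end{prop}
\begin{proof}
Lemma~\ref{lm:peak} provides $\omega_i$-psh functions $\eta_i=\mu_iL+\phi_i$. Set $\vartheta_i:=\omega_i+dd^c\eta_i$. By Lemma~\ref{lm:comp}, we may replace $\ph_i$ by $\max\{\ph_i,\eta_i+a_i\ell\}$. Then
\begin{equation}\label{eq:sandwich}
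\mu_iL+a_i\ell-O(1)\leq\ph_i\leq(\mu_i+a_i)L+O(1).
\end{equation}
The functions $\eta_i$ satisfy \eqref{eq:sandwich} with $0$ in place of $a_i$. Set $M_j:=M(\theta_1,\dots,\theta_j,\vartheta_{j+1},\dots,\vartheta_N)$. The product defining $M_0$ is classical and smooth outside $x$, so $M_0=\mu_1\cdots\mu_N$. We claim that
\begin{equation}\label{eq:claim}
M_j-M_{j-1}\geq a_j\sum_{\substack{I\subset\{1,\dots,j-1\}\\|I|\leq k-1}}a_I\,\mu_{(I\cup\{j\})^c}.
\end{equation}
Summing over $j$ then proves the proposition, since each non-empty set of at most $k$ indices occurs exactly once, with $j$ as its largest element.

Fix $j$. For $i<j$, set $T_i:=\theta_i$ and $c_i:=a_i$. For $i>j$, set $T_i:=\vartheta_i$ and $c_i:=0$. Write $M(T)$ for the mass with $T$ in position $j$ and $T_i$ in the other positions. Choose a K\"ahler form $\omega_0$ such that $L$ is $\omega_0$-psh. Since $\ph_j\leq\eta_j+a_jL+O(1)$, Lemma~\ref{lm:comp} gives
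\[
M(\theta_j+a_j\omega_0)\geq M\big(\vartheta_j+a_j(\omega_0+dd^cL)\big).
\]
By multilinearity, $M_j-M_{j-1}\geq a_j\Delta$, where $\Delta:=M(\omega_0+dd^cL)-M(\omega_0)$.

Let $L_r:=\max\{L,-r\}$ for large $r$. By Lemma~\ref{lm:comp}, $M(\omega_0)=M(\omega_0+dd^cL_r)$. In \eqref{eq:mass}, we may use $L_r$ as a truncation both of $L$ and of itself. With $W:=\bigwedge_{i\neq j}T_i$ on $X\setminus F$, this gives
\begin{equation}\label{eq:Delta}
\Delta=\int_{B\setminus F}dd^cL_r\wedge W-\int_{B\setminus F}dd^cL\wedge W,
\end{equation}
and both integrals are finite.

Let $b\colon\tilde B\to B$ be the blow-up of $x$. Let $P\cong\PP^{N-1}$ be its exceptional divisor, with homogeneous coordinates $[w:z]$, and let $\tilde F$ be the strict transform of $F$. Then $Z:=P\cap\tilde F=\{w=0\}$ has codimension $k$ in $P$. We have $dd^c(L\circ b)=[P]+\gamma$ with $\gamma\geq0$ smooth and $\gamma|_P=\FS$. Write $b^*T_i=(\mu_i+c_i)[P]+\tilde T_i$. By \eqref{eq:sandwich}, $\tilde T_i$ is positive, and its potentials are bounded below by $c_i(\ell-L)\circ b-O(1)$. In particular, they are locally bounded outside $\tilde F$.

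The product $\tilde W:=\bigwedge_{i\neq j}\tilde T_i$ on $\tilde B\setminus\tilde F$ extends $W$. Neither $dd^c(L_r\circ b)\wedge\tilde W$ nor $\gamma\wedge\tilde W$ charges $P$. By the continuity of classical products,
\[
dd^c(L_r\circ b)\wedge\tilde W\longrightarrow[P]\wedge\tilde W+\gamma\wedge\tilde W\qquad\text{on }\tilde B\setminus\tilde F\text{ as }r\to\infty.
\]
The mass of an open set is lower semicontinuous under weak convergence. So \eqref{eq:Delta} implies
\[
\Delta\geq\int_{P\setminus Z}\ \bigwedge_{i\neq j}\tilde T_i|_P .
\]

Let $\gamma':=dd^c\log\|w\|$ on $P$. By the lower bound for its potentials, $\tilde T_i|_P$ is less singular than the cohomologous current $\mu_i\FS+c_i\gamma'$. Theorem~\ref{thm:np}\,(a) yields
\[
\Delta\geq\int_{P\setminus Z}\ \bigwedge_{i\neq j}(\mu_i\FS+c_i\gamma').
\]
Outside $Z$, the form $\gamma'$ is the pullback of the Fubini-Study form of $\PP^{k-1}$. Hence $\int_{P\setminus Z}(\gamma')^p\wedge\FS^{N-1-p}$ equals $1$ for $p\leq k-1$ and $0$ for $p\geq k$. Expanding the product proves \eqref{eq:claim}.
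\end{proof}

\section{Proofs of the main results}\label{sc:proofs}

\begin{proof}[Proof of the inequalities in Theorems~\ref{thm:powers} and~\ref{thm:mixed}]
Assume first that all classes on $F$ are K\"ahler. Write each of the given currents as $\omega+dd^c\ph$ with $\omega$ smooth and $\omega|_F$ K\"ahler. After adding $C'dd^c\|\pi\|^2$ to $\omega$, changing $\ph$ accordingly and shrinking $Y$ to a small ball, the form $\omega$ is K\"ahler.

The $\omega$-psh functions $\max\{\ph,C\ell\}$ decrease to $\ph$ as $C\to\infty$. For large $C$, they have the same Lelong numbers on $F$ as $\ph$. By Theorem~\ref{thm:def} and upper semicontinuity, it suffices to prove the inequalities for these potentials. So we are in Setting~\ref{set}, with $\ph\geq C\ell$.

Restriction to $\pi^{-1}(\Lambda)$ does not change the classes on $F$ and does not decrease Lelong numbers. By Proposition~\ref{pr:slice}, Theorem~\ref{thm:powers}\,(i) thus follows from Proposition~\ref{pr:lower}. Part (ii) follows from (i) and Proposition~\ref{pr:product}. In the same way, Proposition~\ref{pr:mixed} gives \eqref{eq:mixed} for all $0<\mu_i<\min\{\nu_i,\eps(\alpha_i,x)\}$. By continuity, we get it for all $0\leq\mu_i\leq\min\{\nu_i,\eps(\alpha_i,x)\}$. (If some $\nu_i$ vanishes, then so does the right-hand side, and there is nothing to prove.)

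For nef classes, add $\epsilon$ times a K\"ahler form to each current. By multilinearity, the Lelong numbers on the left-hand sides are polynomials in $\epsilon$. Now let $\epsilon\to0$. For Theorem~\ref{thm:powers}, we use Lemma~\ref{lm:nef}. For Theorem~\ref{thm:mixed}, we keep the $\mu_i$ fixed, which is allowed because adding a K\"ahler class does not decrease Seshadri constants.
\end{proof}

\begin{proof}[Proof of the equality statements]
Theorem~\ref{thm:powers}\,(iii) follows from (i) and Proposition~\ref{pr:upper}.

For Theorem~\ref{thm:mixed}, consider $\CC^k\times\PP^m$ with coordinates $(w,[\xi])$, and set
\[
\eta:=dd^c\log\|(\xi_0w,\xi_1,\dots,\xi_m)\|,\qquad\theta_i:=\mu_i\eta+(\nu_i-\mu_i)\,dd^c\ell .
\]
The only pole of $\eta$ is $x=(0,[1:0:\dots:0])$. We have $\nu(\theta_i,x)=\nu_i$ and $\eps(\alpha_i,x)=\mu_i$. Let $M_p$ be the mass formed with $p$ factors $dd^c\ell$ and $N-p$ factors $\eta$. For $p<k$, the product is classical, does not charge $F\setminus\{x\}$, and has mass $1$ at $x$. For $p=k$, it is $[F]\wedge\eta^m$, which has mass $1$. For $p>k$, we get $M_p=0$ because $\max\{\ell,-j\}$ depends on only $k$ variables. By multilinearity, equality holds in \eqref{eq:mixed}.
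\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We use the classical degeneration of $\PP^1\times\PP^1$ to $\mathbb F_2$,
\[
X:=\big\{(w,[s_0:s_1],[\xi_0:\xi_1:\xi_2])\in\CC\times\PP^1\times\PP^2:\ s_0^2\xi_1-s_1^2\xi_2+ws_0s_1\xi_0=0\big\},\qquad\pi:=w.
\]
Let $H_1$ and $H_2$ be the pullbacks of the hyperplane bundles of $\PP^1$ and $\PP^2$. By the equation of $X$, the quotients $p:=\xi_2/s_0$ and $q:=\xi_1/s_1$ are holomorphic sections of $H_2-H_1$, and $w\xi_0=s_1p-s_0q$. They generate the ideal of the curve $\Gamma:=\{w=\xi_1=\xi_2=0\}\subset F$, and $H_1\cdot\Gamma=1$, $H_2\cdot\Gamma=0$. On $F$, the curve $\Gamma$ is the zero divisor of the section $e:=p/s_0=q/s_1$ of $H_2-2H_1$. So its self-intersection number in $F$ is $-2$. Let $x\in\Gamma$ be the point with $s_1=0$. In the chart $s_0=\xi_0=1$, the functions $(s_1,p,q)$ are coordinates on $X$ centred at $x$.

\smallskip\noindent
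(i) The current $\theta_\Gamma:=dd^c\log\|(p,q)\|$ is $1$-admissible, and $\theta_\Gamma^2=[\Gamma]$ as a classical product. Approximate the third factor by currents $\theta^j$ in the same class with decreasing locally bounded potentials. Theorem~\ref{thm:def} gives
\[
\pi_*[\theta_\Gamma]^3=\lim_{j\to\infty}\pi_*([\Gamma]\wedge\theta^j)=\big((H_2-H_1)\cdot\Gamma\big)\delta_0=-\delta_0 .
\]

\smallskip\noindent
(ii) The current $\theta_x:=dd^c\log\|(s_1\xi_0,s_0^2p,s_0^2q,s_1^2p,s_1^2q)\|$ represents $H_1+H_2$. It is smooth outside $x$ and has Lelong number $1$ at $x$. So $\theta:=\theta_\Gamma+2\theta_x$ represents $H_1+3H_2$, and $\nu(\theta,x)=3$. Let $\omega$ be a K\"ahler form in this class, and let $\alpha$ be the class of $\omega_F:=\omega|_F$. The classical products $\theta_\Gamma\wedge\theta_x$ and $\theta_x^2$ do not charge $F$. Hence $M(\theta,\theta,\omega)=\alpha\cdot\Gamma=1$. For small $\epsilon>0$, the currents $\theta_1=\theta_2:=\theta$ and $\theta_3:=(1-\epsilon)\omega+\epsilon\theta$ satisfy
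\[
M(\theta_1,\theta_2,\theta_3)=1+O(\epsilon)<\tfrac43,\qquad(\nu_1,\nu_2,\nu_3)=(3,3,3\epsilon).
\]

Now consider the trivial family over a small disc, rescaled to be the unit disc. Since $H^1(F,\cO)=0$, a $1$-admissible current with class $\alpha$ on $F$ can be written as $\omega_F+dd^cv$, with $v\leq0$ locally bounded outside $F$. The class $\alpha-\frac23\{\Gamma\}=\frac73(H_1+H_2)$ is K\"ahler. So we can choose a metric with $|e|\leq1$ for which $\frac23\log|e|$ is $\omega_F$-psh. We claim that $\nu(v,(0,x))\geq3$ implies
\begin{equation}\label{eq:vbound}
v\leq\psi+O(1),\qquad\psi:=\max\{\tfrac23\log|e|,\,2\log|w|\}.
\end{equation}

Apply Lemma~\ref{lm:Legendre} with $T=0$, and suppose that $\hat v_\sigma\not\equiv-\infty$. Write $\omega_F+dd^c\hat v_\sigma=a[\Gamma]+R$, where $a$ is the generic Lelong number along $\Gamma$. Approximating $R$ by currents with analytic singularities \cite{De92} and restricting these to $\Gamma$, we get $\nu(R,x)\leq\{R\}\cdot\Gamma=1+2a$. On the other hand, $\nu(R,x)\geq3-\sigma-a$. Hence $a\geq\frac13\max\{2-\sigma,0\}$. As $\hat v_\sigma\leq0$, it follows that $\hat v_\sigma\leq\frac13\max\{2-\sigma,0\}\log|e|+C$ with $C$ independent of $\sigma$. By convexity, $U(t,\cdot)=\sup_{\sigma\geq0}(\hat v_\sigma+\sigma t)$ for $t<0$, and this gives \eqref{eq:vbound}.

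The function $\psi$ is $\omega_F$-psh with unbounded locus $\Gamma$. By Demailly's second comparison theorem \cite[Thm~III.7.8]{De12}, the classical product $(\omega_F+dd^c\psi)^2$ has generic Lelong number $\frac23\cdot2$ along $\Gamma$. By Lemma~\ref{lm:comp}, any three currents as in the statement have mass at least
\[
M(\omega_F+dd^c\psi,\omega_F+dd^c\psi,\omega_F)\geq\tfrac43\,\alpha\cdot\Gamma=\tfrac43 .\qedhere
\]
\end{proof}

\section{Segre currents}\label{sc:Segre}

\begin{proof}[Proof of Corollary~\ref{cr:Segre}]
The fibres of $\PP(E)\to Y$ are projective spaces of dimension $m=r-1$. The class of $dd^c\ph$ on them is the hyperplane class, whose Seshadri constant is $1$. Let $\lambda$ equal $\nu(\ph,\xi)$ at $\xi$ and vanish elsewhere. By Remark~\ref{rk:onepoint}\,(b), $B_k(\alpha,\lambda)=b_k(\nu(\ph,\xi))$, and the inequality is Theorem~\ref{thm:powers}\,(ii). The extremal current of Proposition~\ref{pr:upper} on $\CC^d\times\PP^{r-1}$ is the curvature of a semipositive singular metric on $\cO(1)$, and it gives equality.
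\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:nef}]
We follow the approximation argument of \cite{Wu22,Se22}. Let $\kappa:=c_1(\cO_{\PP(E)}(1))$, and choose a K\"ahler form $\Omega\in\kappa+c\,\pi^*\{\omega\}$ with $c$ large. By definition, $\nu(E,\xi)$ is the increasing limit, as $\epsilon\searrow0$, of $\inf\{\nu(T,\xi):T\in\kappa,\ T\geq-\epsilon\Omega\}$. Apply Demailly's regularization \cite{De92} to a current with minimal singularities among those $T\in\kappa$ with $T\geq-\frac\epsilon2\Omega$. We obtain $T_\epsilon\in\kappa$ with analytic singularities, $T_\epsilon\geq-\epsilon\Omega$ and $\nu(T_\epsilon,\cdot)\leq\nu(E,\cdot)$. In particular, $\nu(T_\epsilon,\xi)\to\nu(E,\xi)$ for every $\xi$.

The analytic set $\pi(L(T_\epsilon))$ lies in $\pi(\{\nu(E,\cdot)>0\})$, so its codimension is at least $k$. Thus $\theta_\epsilon:=(T_\epsilon+\epsilon\Omega)/(1+\epsilon)$ is $k$-admissible, and its class on the fibres is the hyperplane class. The current
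\[
S_\epsilon:=\pi_*[\theta_\epsilon]^{k_1+r-1}\wedge\dots\wedge\pi_*[\theta_\epsilon]^{k_t+r-1}
\]
is closed and positive. By Theorem~\ref{thm:def}, applied to global smooth approximations, it represents $\prod_i\pi_*\{\theta_\epsilon\}^{k_i+r-1}$. These classes converge to $(-1)^ks_{k_1}(E)\cdots s_{k_t}(E)$. So a sequence of the $S_\epsilon$ converges to a closed positive current $S$ in this class. Theorem~\ref{thm:powers}\,(ii) and upper semicontinuity give the estimate for $\nu(S,\pi(\xi))$.

If the intersection number vanishes, then $S=0$, and hence $\nu(E,\cdot)\equiv0$. By \cite[Prop.~3.2]{Bo04}, $\cO_{\PP(E)}(1)$ is nef.
\end{proof}

\end{document}
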